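\documentclass{amsart}

\usepackage{amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Short proofs for escaping sets of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short and Sixsmith proved that an open subset of $\R^d$ containing a curve that tends to infinity is the escaping set of a continuous self-map of $\R^d$. We prove this by writing down the map in a single formula; no extension theorem is needed, and the curve may cross itself. We also give a short proof of their theorem that escaping sets in the line are locally uncountable, and an explicit function whose escaping points are exactly the irrationals.
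\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $f:\R^d\to\R^d$ be a function, with iterates $f^n$. Its \emph{escaping set} is
\[
I(f)=\{x\in\R^d : |f^n(x)|\to+\infty \text{ as } n\to\infty\}.
\]
For entire functions, the general theory of this set began with Eremenko \cite{Eremenko}, and it is surveyed in \cite{BR}. Short and Sixsmith \cite{SS} asked which sets can occur when $f$ is merely continuous, and they introduced the following terminology.

\begin{definition}
An \emph{$I_d$-set} is a set of the form $I(f)$, where $f:\R^d\to\R^d$ is continuous.
\end{definition}

The purpose of this note is to simplify the proof of the leading result of their paper, \cite[Theorem~1.2]{SS}, which realises a large class of open sets as $I_d$-sets. We do the same for their one-dimensional results \cite[Theorems~1.5--1.7]{SS}, the second of which has the longest proof of any theorem in that paper. We know of no earlier proofs of these results other than the original ones, with which we compare ours below. Beyond elementary analysis we use only the Baire category theorem, and that only for Theorem~\ref{theo:uncountable}.

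\subsection{Open sets}
The main theorem is as follows; here $d$ is any positive integer.

\begin{theorem}\label{theo:open}
Let $S$ be an open subset of $\R^d$, and suppose that there is a continuous function $\gamma:[0,+\infty)\to S$ such that $|\gamma(t)|\to+\infty$ as $t\to+\infty$. Then $S$ is an $I_d$-set.
\end{theorem}

This is \cite[Theorem~1.2]{SS}, without the assumption made there that $\gamma$ is injective.

We keep the underlying plan of Short and Sixsmith, which is to join $\gamma$ to a point $p$ outside $S$, send the complement of $S$ to $p$, and drive $S$ out along the resulting curve. They make the map exactly conjugate to $t\mapsto 2t$ on this curve, which must therefore be kept injective. Their map is defined separately on four sets (the complement of $S$, the curve, the rest of the component of $S$ containing $\gamma$, and the other components), and a version of the Tietze extension theorem that preserves zero sets is used to make the pieces fit together.

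Our observation is that the parameter need only be \emph{at least} doubled. This can be arranged by multiplying the distance to the complement of $S$ by a large enough radial weight. There is then nothing to invert, extend or glue.

\subsection{One dimension}
It is shown in \cite[Theorem~1.5]{SS} that the irrationals form an $I_1$-set. The proof there constructs a function whose non-escaping points form a countable dense set, and then appeals to the existence of a homeomorphism of the line carrying that set to the rationals. In fact one can give the function directly.

\begin{theorem}\label{theo:irrational}
Define $f:\R\to\R$ by
\[
f(x)=x+2\dist(|n|!\,x,\Z),\quad\text{for } n\leq x\leq n+1,\ n\in\Z.
\]
Then $f$ is continuous, and $I(f)$ is the set of irrational numbers.
\end{theorem}

The idea of using a piecewise linear function with $f(x)\geq x$ that overshoots its fixed points is from \cite{SS}. Testing $n!\,x$ to detect rationality is a classical device, familiar from the expression of Dirichlet's function as a double limit.

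The next result is \cite[Theorem~1.6]{SS}.

\begin{theorem}\label{theo:uncountable}
If $S$ is an $I_1$-set and $U$ is a neighbourhood of a point of $S$, then $S\cap U$ is uncountable.
\end{theorem}

In \cite{SS}, an escaping orbit is used to cut the line into intervals, and sequences of these intervals that cover one another under $f$ are counted. When there are too few such sequences, a second argument passes to an iterate of $f$, locates fixed points, and builds binary itineraries from them. The closest later work that we know is that of Osborne, Rippon and Stallard \cite[Section~2]{ORS}, who use covering intervals to study rates of escape for self-maps of a half-line; they quote Theorem~\ref{theo:uncountable} from \cite{SS}.

We borrow from \cite{SS} the idea of using an escaping orbit to mark the line, but we need no itineraries or fixed points. Instead we show that $S$ is a complete metric space without isolated points, for a metric that compares whole orbits. The metric is obtained from the norm of the sequence space $c_0$; refining the topology of a set to make it complete is a standard technique (see, for example, \cite[Section~13]{Kechris}).

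The lemma that excludes isolated points also yields \cite[Theorem~1.7]{SS} at once.

\begin{theorem}\label{theo:closed}
For every $I_1$-set $S$, each component of $\R\setminus S$ is closed in $\R$.
\end{theorem}

\subsection{Structure of the paper}
Section~\ref{sec:open} contains the proof of Theorem~\ref{theo:open}. The three theorems about the line are proved in Section~\ref{sec:line}, which can be read independently.

\section{Open sets}\label{sec:open}

\begin{proof}[Proof of Theorem~\ref{theo:open}]
If $S=\R^d$, then any non-zero translation will do. Otherwise, let $\delta(x)=\dist(x,\R^d\setminus S)$. This function is continuous, and it is positive precisely on $S$. Let $p$ be a point of $\R^d\setminus S$ nearest to $\gamma(0)$, and put
\[
\Gamma(t)=
\begin{cases}
p+t(\gamma(0)-p), &\text{for } 0\leq t\leq 1,\\
\gamma(t-1), &\text{for } t\geq 1.
\end{cases}
\]
For $0\leq t\leq 1$, the triangle inequality gives
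\[
\delta(\Gamma(t))\geq \delta(\gamma(0))-(1-t)|\gamma(0)-p|=t\,\delta(\gamma(0)).
\]
So the ratio $t/\delta(\Gamma(t))$ is bounded on $(0,1]$, and it is continuous on $[1,+\infty)$. Since $|\Gamma(t)|\to+\infty$, the numbers
\[
M(n)=\sup\left\{\frac{2t}{\delta(\Gamma(t))} : t>0,\ |\Gamma(t)-p|\leq n+1\right\},\quad\text{for } n=0,1,2,\dotsc,
\]
are therefore finite. They are also positive and non-decreasing. Interpolating linearly between them, we obtain a continuous function $M:[0,+\infty)\to(0,+\infty)$ such that
\begin{equation}\label{eq:double}
M(|\Gamma(t)-p|)\,\delta(\Gamma(t))\geq 2t,\quad\text{for } t>0.
\end{equation}

Now define
\[
f(x)=\Gamma\big(M(|x-p|)\,\delta(x)\big),\quad\text{for } x\in\R^d,
\]
a composition of continuous functions. Every point outside $S$, including $p$ itself, is mapped to $p$, and so does not escape. If $x\in S$, then $f(x)=\Gamma(t_1)$ with $t_1>0$. By \eqref{eq:double} and induction, $f^k(x)=\Gamma(t_k)$ with $t_k\geq 2^{k-1}t_1$, so $x$ escapes. Hence $I(f)=S$.
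\end{proof}

\section{One dimension}\label{sec:line}

\begin{proof}[Proof of Theorem~\ref{theo:irrational}]
The term $\dist(|n|!\,x,\Z)$ vanishes at both ends of $[n,n+1]$, so $f$ is well defined and continuous. All orbits are non-decreasing. For each $x$ we can write $f(x)=ax+b$, where $a=1\pm2|n|!$ and $b$ are integers depending on $x$, and $a\neq0$. Thus $f$ maps irrationals to irrationals, and it maps $\frac1q\Z$ into itself, for each positive integer $q$.

Every point of $\frac1q\Z$ in $[q,+\infty)$ is fixed, because $q$ divides $n!$ when $n\geq q$. Hence rational numbers have bounded orbits.

Suppose that an irrational number does not escape. Then its orbit increases to a fixed point $p$. Choose $n\in\Z$ with $n<p\leq n+1$. Then $|n|!\,p\in\Z$, so $p$ is rational and the whole orbit lies strictly below $p$. However, if $y<p$ is close enough to $p$, then
\[
f(y)=y+2|n|!\,(p-y)>p.
\]
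This is a contradiction.
\end{proof}

The remaining two theorems rest on one lemma. We call an interval \emph{non-degenerate} if it has more than one point.

\begin{lemma}\label{lemm:near}
Let $f:\R\to\R$ be continuous, let $x\in I(f)$, and let $R>0$. Then there is an integer $N$ such that every non-degenerate interval $J$ containing $x$ contains a point $z\in I(f)\setminus\{x\}$ with $|f^n(z)|>R$, for all $n\geq N$.
\end{lemma}

\begin{proof}
Write $x_n=f^n(x)$, and choose $n_0$ so that $T=\{x_n:n\geq n_0\}$ is disjoint from $[-R,R]$. Note that $f(T)\subset T\subset I(f)$. For each $r>0$ there is an integer $N(r)\geq n_0$ such that, for every interval $L$ and every $n\geq N(r)$,
\begin{equation}\label{eq:barrier}
L\cap T=\{x_n\}\quad\text{implies}\quad L\cap[-r,r]=\emptyset.
\end{equation}
Indeed, mark one point of $T$ in each of the half-lines $(-\infty,-r)$ and $(r,+\infty)$ that meets $T$. For large $n$, one of the marked points lies strictly between $x_n$ and $[-r,r]$, which gives \eqref{eq:barrier}.

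We take $N=N(R)$, and apply \eqref{eq:barrier} to the intervals $f^n(J)$. If $f^n(J)\cap T=\{x_n\}$ for all $n\geq N$, then $f^n(J)$ avoids $[-R,R]$ for $n\geq N$, and eventually avoids each $[-r,r]$. In this case any $z\in J\setminus\{x\}$ will do.

Otherwise, let $m\geq N$ be least such that $f^m(J)\cap T\neq\{x_m\}$. Since this intersection contains $x_m$, we can choose $z\in J$ with $f^m(z)\in T\setminus\{x_m\}$. Then $z\in I(f)\setminus\{x\}$. The inequality $|f^n(z)|>R$ holds for $N\leq n<m$ by \eqref{eq:barrier}, and for $n\geq m$ because $f^n(z)\in T$.
\end{proof}

We use the Baire category theorem in the following form (see \cite[Section~8]{Kechris}): in a complete metric space, a non-empty open set is not a countable union of nowhere dense sets. In particular, if the space has no isolated points, then every open ball is uncountable.

\begin{proof}[Proof of Theorem~\ref{theo:uncountable}]
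Let $S=I(f)$, with $f$ continuous. The functions $u_n(x)=1/(1+|f^n(x)|)$ are continuous, and $x\in S$ if and only if $u_n(x)\to0$ as $n\to\infty$. Define a metric on $S$ by
\[
\rho(x,y)=|x-y|+\sup_{n\in\N}|u_n(x)-u_n(y)|.
\]

This metric is complete. For if $(y_k)$ is a $\rho$-Cauchy sequence, then it has a Euclidean limit $y\in\R$, and $u_n(y_k)$ converges as $k\to\infty$, uniformly in $n$. By continuity the limit is $u_n(y)$. A uniform limit of null sequences is null, so $y\in S$, and $\rho(y_k,y)\to0$.

Next we show that there are no isolated points. Given $x\in S$ and $\varepsilon>0$, take $N$ from Lemma~\ref{lemm:near} with $R=1/\varepsilon$, and increase it so that $u_n(x)<\varepsilon$, for $n\geq N$. Choose an open interval $J$ containing $x$, of length less than $\varepsilon$, on which $|u_n-u_n(x)|<\varepsilon$ for each $n<N$. Let $z\in J\cap S$ be the point supplied by the lemma. For $n\geq N$, both $u_n(x)$ and $u_n(z)$ lie in $(0,\varepsilon)$. Therefore $0<\rho(x,z)<2\varepsilon$.

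By Baire's theorem, every open $\rho$-ball in $S$ is uncountable. Since $|x-y|\leq\rho(x,y)$, the set $S\cap U$ contains such a ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:closed}]
Suppose that $C$ is a component of $\R\setminus S$ and that $x\in\overline{C}\setminus C$. Then $C\cup\{x\}$ is a non-degenerate interval, and $x\in S$ by the maximality of $C$. This interval contains no other point of $S$, contrary to Lemma~\ref{lemm:near}.
\end{proof}

\end{document}
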